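\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Polyominoes Folding into a Cube and\\ a Box of Unit Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one polyomino can fold into both an arbitrarily large cube and the thinnest box of the same area.
For every odd $n\ge 5$, we construct a common net of the boxes $n\times n\times n$ and $1\times 1\times (3n^2-1)/2$.
The case $n=5$ disproves a recent conjecture that the boxes $5\times5\times5$ and $1\times1\times37$ have no common net,
and the whole family rules out a proposed obstruction based on face perimeters.
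The construction is explicit and extends to a two-parameter family of square prisms.
\end{abstract}

\section{Introduction}

\begin{figure}[tbhp]
\centering
\begin{tikzpicture}[scale=0.19]
\foreach \s/\w [count=\y] in {1/2,1/1,0/2,
 0/4,2/4,2/4,2/4,3/4, 6/4,8/4,9/4,9/4,9/4, 12/4,14/4,14/4,14/4,15/4,
 17/4,17/4,16/4,13/4,13/4, 15/4,15/4,15/4,16/4,18/4,
 21/4,22/4,22/4,22/4,24/4, 27/4,27/4,27/4,28/4,30/4, 32/4, 32/1}
 {\fill[gray!25] (\s,\y) rectangle ++(\w,1); \draw (\s,\y) grid ++(\w,1);}
\end{tikzpicture}
\caption{A common net of the boxes $5\times5\times5$ and $1\times1\times37$.}
\label{fig:net}
\end{figure}

The same flat sheet can sometimes be folded into two different boxes.
This is usually studied on the unit grid: the sheet is a polyomino, the creases follow grid lines, and the boxes have integer side lengths.
The earliest examples are due to Biedl et al.~\cite{Biedl} (see also \cite[Chapter 25]{DO}).
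Infinite families are now known for two boxes \cite{MU}, for three \cite{SU}, and for four and five \cite{DSSSTU}.

These constructions are free to choose their boxes. Much less is known when the boxes are prescribed.
They must have the same surface area, and no other necessary condition is known for a pair.
Using a SAT solver, Qian et al.~\cite{QWSH} showed that any two boxes of equal area at most $86$ have a common net.
Takenov~\cite{Tak} proved that equal area is sufficient for two doubly covered rectangles.
Demaine and Kamata~\cite{DK} found pairs of convex polyhedra with no common unfolding, but their criterion does not apply to boxes.

A natural place to look for two boxes with no common net is to make one thin and the other fat.
Call a box of size $1\times1\times N$ a \emph{tube}.
Demaine, Diomidova, Jacobus, Kryger, Parker, Tardibuono, Uehara, and Zhang~\cite{DDJ}
enumerated common nets of tubes and other boxes for $N\le 29$, and they found nets for every pair they tried.
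However, each box in their table and in their infinite families has a side of length at most $3$.
They conjectured that the $5\times5\times5$ cube has no common net with the tube $1\times1\times37$ \cite[Section 9.2 and Appendix A]{DDJ}.
More generally, they raised the possibility that two boxes have no common net whenever the smallest face perimeter of one is less than every side length of the other.

We show that both statements are false.

\begin{theorem}\label{th:cube}
(1) The polyomino of area $150$ in \figurename~\ref{fig:net} folds into the boxes $5\times5\times5$ and $1\times1\times37$.
(2) For every odd $n\ge5$, some polyomino folds into the boxes $n\times n\times n$ and $1\times1\times(3n^2-1)/2$.
\end{theorem}

The case $n=3$ is in the table of \cite{DDJ}, and a cube of even side never has the area $4N+2$ of a tube.
So a cube and a tube have a common net if and only if their areas agree.
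Since a tube has a face of perimeter $4$ while $n$ is unbounded, the proposed obstruction fails however large a gap between perimeter and side lengths one demands.
The cubes belong to a larger family.

\begin{theorem}\label{th:prism}
Let $a$ and $b$ be odd integers with $a\equiv b\pmod 4$ and $(2a+5)/3\le b\le 2a-5$.
Then some polyomino folds into the boxes $a\times a\times b$ and $1\times1\times(a^2+2ab-1)/2$.
\end{theorem}

All our nets are simple polygons, with no holes or internal cuts.
They are the \emph{stacked nets} of \cite{DDJ}, except that we also allow two pentominoes as end pieces.
The technique of winding one closed strip over a surface, with a coprimality condition ensuring that it covers everything,
is that of \cite[Lemma 3]{DSSSTU} for doubly covered rectangles; see also \cite{ADDMRU}.
We use a discrete count of the same kind in Section~\ref{sec:join}.

\section{Preliminaries}

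The surface of a box is divided into unit squares, which we call \emph{cells}.
A polyomino is a \emph{net} of the box if it can be folded along grid lines to cover each cell exactly once, with all adjacent squares of the polyomino remaining attached.

A \emph{belt} is a closed ring of cells, one cell wide, that runs straight around four faces of a box.
A \emph{bar} is a run of at most four consecutive cells of a specified belt. It may bend over an edge of the box.
Its two \emph{long sides} are the sides parallel to the belt, even if it has only one cell.
A \emph{link} between two disjoint bars is a unit edge that lies on a long side of each.

A \emph{stack} is a polyomino that meets each of its rows in a single interval.
Consecutive intervals overlap in length at least $1$, so a stack is a simple polygon.
A \emph{tip} is one of the following sequences of rows, up to translation and reflection:
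\[
 \mathsf{I}:\ [0,1];\qquad
 \mathsf{N}:\ [0,3],\,[2,4];\qquad
 \mathsf{Z}:\ [1,3],\,[2,3],\,[2,4].
\]
When a tip forms an end of a stack, its rows are listed from the inside outward.

\section{Polyominoes that fold into a square prism and a tube}

\subsection{Basic Ideas}

Two observations turn the problem into a tiling problem on the fat box alone.
The first is that a tube does not care how the rows of a stack are shifted.

\begin{lemma}\label{lem:tube}
A stack that consists of a tip, one or more rows of length $4$, and another tip is a net of a tube.
\end{lemma}
\begin{proof}
Number the four long faces of the tube cyclically, and wrap the stack so that column $[j,j+1]$ goes to face $j \bmod 4$.
Each row of length $4$ covers one ring of the tube.
It remains to close each end, where we renumber the faces to agree with the coordinates of the tip.

The tip $\mathsf I$ folds over as the lid.
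For $\mathsf N$ and $\mathsf Z$, the first row lies in one further ring, and the cell $[2,3]$ of the second row is the lid, hinged to face $2$.
In $\mathsf N$, the first row covers faces $0,1,2$ of this ring, and the cell $[3,4]$ beside the lid folds down onto face $3$.
In $\mathsf Z$, the first row covers faces $1,2$. The cell $[2,3]$ of the third row folds down from the lid onto face $0$, and its neighbor $[3,4]$ covers face $3$.
\end{proof}

The second observation produces stacks from any box.

\begin{lemma}\label{lem:chain}
Suppose that the cells of a box are partitioned into bars $B_1,\dots,B_t$, and that a link is chosen between $B_k$ and $B_{k+1}$ for each $k<t$.
Suppose that the two links of $B_k$ lie on opposite long sides for $1<k<t$.
Then the bars, joined at these links, unfold to a stack that is a net of the box.
\end{lemma}
\begin{proof}
The unfolding puts $B_k$ in row $k$, so it gives a stack that covers each cell once.
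We must check that $B_k$ and $B_{k+1}$ are adjacent on the box along their whole overlap in the plane.
Let $v$ be an endpoint of a unit edge of this overlap along which they are adjacent on the box, and suppose that both bars continue past $v$.
Then four distinct cells meet at $v$.
Hence $v$ is not a corner of the box, and the next cells of the two bars share the fourth edge at $v$.
The claim follows by induction, starting from the chosen link.
\end{proof}

We therefore want to tile the prism with straight tetrominoes and two tips, linked in a single chain.
We cut its surface along four staircases into four bands, whose row lengths are multiples of $4$ except at the tips.
Each band splits into parallel lanes of bars, and we then join the lanes end to end.

\subsection{Four Bands}

Let $Q$ be a box with an $a\times a$ floor, an $a\times a$ ceiling, and four walls of height $b$.
On the walls we use coordinates $(\sigma,y)$, where $\sigma$ is taken modulo $4a$ and $0\le y\le b$.
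Wall $k$ is given by $ka\le\sigma\le(k+1)a$, for $k=0,1,2,3$.
The maps
\[
 \rho(\sigma,y)=(-\sigma,\,b-y),\qquad \tau(\sigma,y)=(2a-\sigma,\,b-y)
\]
extend to commuting half-turns of $Q$, each of which exchanges floor and ceiling.

For $1\le j\le a$, \emph{belt $j$} is the belt through the column $a+j-1\le\sigma\le a+j$ of wall $1$.
It crosses the floor and continues up the column $4a-j\le\sigma\le4a-j+1$ of wall $3$.
We measure length along it by a coordinate $z$, with $z=-y$ on wall $1$, $0\le z\le a$ on the floor, and $z=a+y$ on wall $3$.

A \emph{staircase} is an integer sequence $f$ with $0\le f_1\le\dots\le f_b\le a$.
For $1\le j\le a$, let $f^*(j)$ be the number of indices $i$ with $f_i<j$.
Two staircases $f,g$ define two kinds of \emph{bands}, each a union of rows:
\begin{itemize}
\item $H(f,g)$ has $b$ rows. Row $i$ is the interval $\sigma\in[f_i,\,a+g_i]$ at height $i-1\le y\le i$.
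\item $V(f,g)$ has $a$ rows. Row $j$ is the interval $z\in[-f^*(j),\,a+b-g^*(j)]$ of belt $j$.
\end{itemize}
Cells of consecutive rows with the same coordinate share an edge.
Given four staircases $p,q,p',q'$, we put
\[
 H=H(p,q),\quad V=V(q,p'),\quad H'=\rho\,H(p',q'),\quad V'=\rho\,V(q',p).
\]
Row numbers and the coordinates $\sigma$ and $z$ are carried over to $H'$ and $V'$ by $\rho$.
In each band, \emph{left} and \emph{right} refer to its own coordinate.

\begin{lemma}\label{lem:bands}
The bands $H,V,H',V'$ partition the cells of $Q$.
\end{lemma}
\begin{proof}
The band $H$ lies in walls $0$ and $1$, and $H'$ lies in walls $2$ and $3$. Consider belt $j$.
On wall $1$, its $i$th cell from the bottom is in $H$ exactly when $q_i\ge j$, that is, when $i>q^*(j)$.
On wall $3$, its $i$th cell from the top is in $H'$ exactly when $p'_i<j$, that is, when $i\le p'^*(j)$.
Its remaining cells on these two walls, together with its floor cells, form row $j$ of $V$.
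Since $V'$ avoids these three faces, each of their cells is covered once.
The other three faces are handled by applying $\rho$ and exchanging $(p,q)$ with $(p',q')$.
\end{proof}

\subsection{Cutting the Bands into Lanes}

From now on, $a$ and $b$ are as in Theorem~\ref{th:prism}; in particular, $a\ge5$.
Let $\eps\in\{1,-1\}$ satisfy $a\equiv b\equiv\eps\pmod4$, and define the positive integers
\[
 m=\frac{a-\eps}{4},\qquad \ell=\frac{a+b+2\eps}{4},\qquad d=\gcd(\ell,m),\qquad e=a-\frac{b+1}{2}.
\]
The inequalities of the theorem say that $e\ge2$ and $b\ge e+3$.
The number $e$ is even if $\eps=1$ and odd if $\eps=-1$.
It follows that $b\ge e+4$ when $e$ is odd, and $b\ge e+5$ when $4\mid e$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|l|l|l|l}
$e$ & $x_1\cdots x_b$ & $x_{i-3}+\dots+x_i$ & $u_1\cdots u_b$ & $w_1\cdots w_b$\\ \hline
$4r$   & $(1122)^r\,11\,(01)^h\,0$ & $234\,6^{e-1}\,432\dots$ & $4320\dots$ & $0^{e+2}\,234\dots$\\
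$4r+1$ & $(2310)^r\,21\,(01)^h\,0$ & $3\,6^{e-1}\,4342\dots$  & $14\dots$   & $4^{e}\,2120\dots$\\
$4r+2$ & $(3102)^r\,31\,(01)^h\,0$ & $454\,6^{e-2}\,52\dots$  & $2120\dots$ & $0^{e+1}\,14\dots$\\
$4r+3$ & $(1221)^{r+1}\,(01)^h\,0$ & $245\,6^{e-2}\,542\dots$ & $0234\dots$ & $4^{e+1}\,320\dots$
\end{tabular}
\caption{Sequences of length $b$, written as words with one digit per term.
Exponents denote repetition, and trailing dots repeat the last digit.}
\label{tab:words}
\end{table}

Table~\ref{tab:words} defines three sequences $x,u,w$.
The exponent $h$ is chosen so that $x$ has length $b$, and the bounds on $b$ give $h\ge1$.
In the first two lines we have $r\ge1$.
We extend $x$ by $(x_{-2},x_{-1},x_0)=(0,1,0)$, and define $F_{-3},\dots,F_b$ by $F_0=0$ and $F_i-F_{i-1}=x_i$.

In the four lines of the table, $x_1+\dots+x_b$ equals $6r+h$ plus $2,3,4,6$, respectively, and $b$ equals $4r+2h$ plus $3,3,3,5$.
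So the sum is always $e+(b+1)/2=a$. Since $x$ ends in $010$, we get
\begin{equation}\label{eq:ends}
\begin{gathered}
 F_{-3}=F_{-2}=-1,\qquad F_{-1}=F_0=0,\\
 F_{b-3}=F_{b-2}=a-1,\qquad F_{b-1}=F_b=a.
\end{gathered}
\end{equation}
The third column of the table is obtained by adding four consecutive terms of $x$. Comparing it with the last two columns gives
\begin{equation}\label{eq:window}
 F_i-F_{i-4}=2+\eps\,(4-u_i-w_i)\qquad(1\le i\le b).
\end{equation}
We define
\begin{equation}\label{eq:stairs}
 (p_i,q_i,p'_i,q'_i)=
 \begin{cases}
  (F_i,\ F_{i-4}+1,\ F_{i-2}+1,\ F_{i-2}) & \text{if }\eps=1,\\
  (F_{i-4}+1,\ F_i,\ F_{i-2},\ F_{i-2}+1) & \text{if }\eps=-1.
 \end{cases}
\end{equation}
These are staircases by \eqref{eq:ends}.

\begin{lemma}\label{lem:lengths}
Every row of $V$ and $V'$ has length $4\ell$, every row of $H'$ has length $4m$, and row $i$ of $H$ has length $4(m-1)+u_i+w_i$.
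\end{lemma}
\begin{proof}
Let $\eps=1$. By \eqref{eq:ends}, the sequence $q$ is obtained from $p'$ by deleting two final terms equal to $a$ and adding two initial zeros.
The sequence $q'$ is obtained from $p$ in the same way.
Thus $q^*(j)-p'^*(j)=q'^*(j)-p^*(j)=2$ for all $j$.
For $\eps=-1$ the roles are exchanged, and both differences are $-2$.
So the rows of $V$ and $V'$ have length $a+b+2\eps=4\ell$.

The rows of $H'$ have length $a+q'_i-p'_i=a-\eps=4m$.
Row $i$ of $H$ has length $a-\eps(F_i-F_{i-4}-1)$, which is the stated value by \eqref{eq:window}.
\end{proof}

We cut each row of $V$, $V'$, and $H'$ into bars of length $4$.
The \emph{leading end} of a row of $H$ is its left end if $\eps=1$, and its right end if $\eps=-1$.
Starting from the leading end, we cut row $i$ of $H$ into pieces of lengths
\[
 u_i,\ \underbrace{4,\dots,4}_{d-1},\ w_i,\ \underbrace{4,\dots,4}_{m-d}.
\]
A piece of length $0$ is not a bar, but it keeps its place in this list.
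The bars that occupy the same place in all rows of a band form a \emph{lane}.
The two lanes of $H$ with lengths $u_i$ and $w_i$ are \emph{special}.

\begin{lemma}\label{lem:lanes}
Consecutive bars of each lane are linked.
Each special lane ends in a tip, and every bar outside these two tips has length $4$.
\end{lemma}
\begin{proof}
Two bars of length $4$ in consecutive rows are linked if they are shifted by at most $3$.
In $H'$, each shift is a term of $x$, so it is at most $3$.
In $V$ and $V'$, the size of each shift is the number of times that a staircase takes some value.
This is at most $2$, because $x$ has no two consecutive zeros.

In $H$, pass from row $i-1$ to row $i$. The leading end moves right by $x_i$, and the other end moves right by $x_{i-4}$.
Unless $(e,i)=(2,4)$, at most one special lane changes its length.
Then every cut point moves together with one of the two ends, so a bar that keeps its length moves by at most $3$.
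For a bar that changes its length, its two ends move as the corresponding ends of the row do.
If $(e,i)=(2,4)$, neither special lane has bars in both rows, and the other lanes move by $x_4-2=-1$ or by $x_0=0$.

Reading these movements from Table~\ref{tab:words} gives the following intervals, up to a translation in each entry.
\begin{center}\small
\begin{tabular}{c|ll|ll}
$e \bmod 4$ & \multicolumn{2}{c|}{lane $u$, from row} & \multicolumn{2}{c}{lane $w$, from row}\\ \hline
$0$ & $1$: & $[0,4],[1,4],[3,5]$ & $e+3$: & $[0,2],[1,4],[1,5]$\\
$1$ & $1$: & $[0,1],[0,4]$       & $e$:   & $[0,4],[3,5],[4,5],[4,6]$\\
$2$ & $1$: & $[0,2],[1,2],[1,3]$ & $e+2$: & $[0,1],[0,4]$\\
$3$ & $2$: & $[0,2],[1,4],[1,5]$ & $e+1$: & $[0,4],[1,4],[3,5]$
\end{tabular}
\end{center}
Consecutive intervals overlap, and all bars shorter than $4$ are listed.
In the four lines, the short bars form the tips $(\mathsf N,\mathsf N)$, $(\mathsf I,\mathsf Z)$, $(\mathsf Z,\mathsf I)$, and $(\mathsf N,\mathsf N)$, respectively.
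\end{proof}

\subsection{Joining the Lanes}\label{sec:join}

Put $M=2\ell+2m$. The first rows of the four bands contain $M$ bars, provided that we leave out the one-cell tip in the case $e\equiv1\pmod4$.
We name them $0^-,\dots,(M-1)^-$, going from left to right through $V$, $H'$, $V'$, and $H$, in this order.
In the same way, we name the bars of the last rows $0^+,\dots,(M-1)^+$. All of the latter have length $4$.
Names are read modulo $M$.

\begin{lemma}\label{lem:seams}
For every $k$, the bar $k^-$ is linked to $(-1-k)^-$, and the bar $k^+$ is linked to $(2\ell-1-k)^+$.
These links lie on the long sides that face away from the other rows of the bands.
\end{lemma}
\begin{proof}
Consider the path along three edges of $Q$ through the points $(a,0)$, $(0,0)$, $(0,b)$, $(-a,b)$, with arc length $s\in[0,2a+b]$.
The half-turn $\rho$ reverses this path.
On one side of it lie the first rows of $V$ and $H'$, where $s=z$ and $s=a+b+\sigma$, respectively.
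On the other side lie the first rows of $H$ and $V'$, where $s=a-\sigma$ and $s=2a+b-z$.
We use the same formulas for cells that project beyond the ends of the path.

First suppose that $F_1=1$. By \eqref{eq:ends} and \eqref{eq:stairs}, the first rows occupy these intervals of $s$:
\begin{center}\small
\begin{tabular}{r|cc|cc}
$\eps$ & $V$ & $H'$ & $H$ & $V'$\\ \hline
$1$  & $[-2,\,a{+}b]$   & $[a{+}b{+}1,\,2a{+}b]$ & $[0,\,a{-}1]$ & $[a,\,2a{+}b{+}2]$\\
$-1$ & $[0,\,a{+}b{-}2]$ & $[a{+}b,\,2a{+}b{+}1]$ & $[-1,\,a]$    & $[a{+}2,\,2a{+}b]$
\end{tabular}
\end{center}
In order of increasing $s$, the bars are $k^-$ on the first side and $(-1-k)^-$ on the second, for $k=0,\dots,\ell+m-1$.
If $\eps=1$, then $k^-$ starts at $4k-2$ or $4k-1$, and $(-1-k)^-$ starts at $4k$ or $4k+1$. So both border the edge $[4k+1,4k+2]$.
If $\eps=-1$, then $k^-$ starts at $4k$ or $4k+2$, and $(-1-k)^-$ starts at $4k-1$ or $4k+1$. So both border $[4k+2,4k+3]$.
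These edges lie on the path, since $4(\ell+m)=2a+b+\eps$.

There are two cases with $F_1\ne1$, and each changes only the leading end of the first row of $H$.
If $e\equiv1\pmod4$, the omitted cell is added there and the named bars stay in place.
If $e\equiv2\pmod4$, the bar $[4k,4k+4]$ with $k=m-1$ is shortened to $[4k,4k+2]$, which still borders $[4k+1,4k+2]$.

For the last rows, we apply $\tau$. For a staircase $f$, put $\bar f_i=a-f_{b+1-i}$.
Then $\tau H(f,g)=H(\bar g,\bar f)$.
Also, $\tau$ maps belt $j$ to the image under $\rho$ of belt $a+1-j$, and it sends $z$ to $a-z$.
By Lemma~\ref{lem:bands}, $\tau$ therefore maps our bands to the bands of the staircases $(\bar q,\bar p,\bar q',\bar p')$.
It exchanges the roles of $V$ and $V'$, reverses the order of the rows, and reverses left and right.

The new staircases are given by \eqref{eq:stairs} with $F_i$ replaced by $\tilde F_i=a-1-F_{b-3-i}$.
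By \eqref{eq:ends} and $F_b-F_{b-4}=2$, we have $(\tilde F_{-3},\dots,\tilde F_1)=(-1,-1,0,0,1)$.
So the computation above applies to the new first rows.
The half-turn $\tau$ takes $k^+$ to the new first-row bar with number $2\ell+m-1-k$.
Hence $k^+$ and $k'^+$ are linked when $(2\ell+m-1-k)+(2\ell+m-1-k')\equiv-1$, that is, when $k+k'\equiv2\ell-1\pmod M$.
\end{proof}

It remains to see that the links form one chain.

\begin{proof}[Proof of Theorem~\ref{th:prism}]
Let $G$ be the graph on the $2M$ bars $k^\pm$ whose edges are the links of Lemma~\ref{lem:seams} and the pairs $k^-k^+$.
Every vertex has degree two, so $G$ is a union of cycles.
They correspond to the orbits on $\mathbb Z/M\mathbb Z$ of the reflections $k\mapsto-1-k$ and $k\mapsto2\ell-1-k$.
The composition of these reflections is the shift by $2\ell$, and $\gcd(2\ell,M)=2d$.
So $G$ has $d$ cycles, one for each pair of residues $\{j,\,2d-1-j\}$ modulo $2d$.

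Let $k_1,\dots,k_d$ be the first $d$ numbers in $H$, counted from the leading end.
They form the block $\{2\ell+m,\dots,2\ell+m+d-1\}$ or the block $\{M-d,\dots,M-1\}$.
Each block starts at a multiple of $d$, so it meets each of these pairs of residues once.
Deleting the edges $k_j^-k_j^+$ therefore turns $G$ into $d$ paths, where the $j$th path has ends $k_j^-$ and $k_j^+$.

Every remaining edge $k^-k^+$ corresponds to a lane from $k^-$ to $k^+$.
The lanes not yet used are the two special lanes and the $d-1$ lanes between them.
If $\eps=1$, these $d-1$ lanes join $k_j^+$ to $k_{j+1}^-$ for $1\le j<d$, while the special lanes run from $k_1^-$ and $k_d^+$ to the ends of their tips.
If $\eps=-1$, the same holds with the superscripts exchanged.

In both cases, Lemmas~\ref{lem:lanes} and~\ref{lem:seams} link all the bars into a single chain from one tip to the other.
The two links of each inner bar lie on opposite long sides.
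By Lemmas~\ref{lem:bands} and~\ref{lem:chain}, the chain unfolds to a stack that is a net of $Q$.
By Lemma~\ref{lem:tube}, this stack is also a net of a tube $1\times1\times N$.
Comparing areas gives $4N+2=2a^2+4ab$.
\end{proof}

\section{Polyominoes that fold into a cube and a tube}

For $a=b=n$, each inequality of Theorem~\ref{th:prism} says that $n\ge5$. This gives Theorem~\ref{th:cube}(2).
Here $\ell=2m+\eps$, so $d=1$ and $G$ is already a single cycle.

For $n=5$ we have $e=2$ and $x=31010$, and the staircases are
\[
 p=34455,\qquad q=00114,\qquad p'=11455,\qquad q'=00344.
\]
The resulting stack has $40$ rows.
Rows $1,2,3$ are $[1,3],[1,2],[0,2]$, and row $40$ is $[32,33]$.
Rows $4$ to $39$ have length $4$, and their left ends are
\begin{gather*}
 0,2,2,2,3,\quad 6,8,9,9,9,\quad 12,14,14,14,15,\quad 17,17,16,13,13,\\
 15,15,15,16,18,\quad 21,22,22,22,24,\quad 27,27,27,28,30,\quad 32.
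\end{gather*}
This is the polyomino of \figurename~\ref{fig:net}, which establishes Theorem~\ref{th:cube}(1).
\figurename~\ref{fig:cube} shows where each row lands on the cube, so this example can be checked without the general construction.

\begin{figure}[htbp]
\centering\footnotesize
\begin{minipage}{0.9\textwidth}
\begin{verbatim}
24 25 26 27  9
24 25 26 10  9
13 12 11 10  9
13 12 11 10 38
13 12 11 10 38
--------------
13 12 11 37 38 | 39 39 39 39  8 |  9 27 26 25 24 | 23 23 23 23 14
34 35 36 37 38 | 40  5  6  7  8 | 28 27 26 25 24 | 22 22 22 22 14
34 35 36 37  1 |  1  5  6  7  8 | 28 27 21 21 21 | 21 17 16 15 14
34 35 36 37  2 |  4  5  6  7  8 | 28 20 20 20 20 | 18 17 16 15 14
34 35 36  3  3 |  4  5  6  7 29 | 28 19 19 19 19 | 18 17 16 15 33
--------------
33 33 33  4  4
15 32 32 32 32
16 31 31 31 31
17 30 30 30 30
18 18 29 29 29
\end{verbatim}
\end{minipage}
\caption{The ceiling, walls $0$ to $3$, and floor of the $5\times5\times5$ cube.
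Each cell shows the row of \figurename~\ref{fig:net}, counted from the bottom, that covers it.}
\label{fig:cube}
\end{figure}

One further example takes care of the cubes of even side.

\begin{corollary}
The $n\times n\times n$ cube has a common net with a noncongruent box if and only if $n\ge3$.
\end{corollary}
\begin{proof}
The only boxes of area $6$ and $24$ are cubes.
A common net can be scaled by any positive integer, so it suffices to treat odd $n\ge3$ and $n=4$.
The odd case follows from Theorem~\ref{th:cube} and the common nets of $3\times3\times3$ and $1\times1\times13$ in \cite[Appendix A]{DDJ}.

For $n=4$, take the infinite strip whose row $y$ is $[4\lfloor y/4\rfloor,\,4\lfloor y/4\rfloor+8]$.
It is a zigzag of $4\times4$ squares.
A cube rolled along it visits all six faces and then returns to its initial orientation, so the strip covers the cube once in each period $(12,12)$.
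Keep rows $2$ to $12$, the cells $[j,j+1]$ of row $1$ with $j$ odd, and those of row $13$ with $j$ even.
This is one full period, so it is a net of the cube.
Its eleven full rows also wrap around a $2\times2\times11$ box, and the four alternate cells at each end fold in to cover a $2\times2$ face.
\end{proof}

\section{Concluding Remarks}

We have shown that every cube of odd side shares a polyomino net with the tube of the same area.
The ratio of the two volumes exceeds $2n/3$, so it is unbounded.
This settles the case $5\times5\times5$ and the face-perimeter question of \cite{DDJ}.

We do not decide whether \emph{every} two boxes of equal area have a common net.
A counterexample must have area greater than $86$ \cite{QWSH}, and our results show that a difference in thickness is not enough to produce one.
A natural next case is whether every box of area $4N+2$ shares a net with the tube $1\times1\times N$.
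Lemmas~\ref{lem:tube} and~\ref{lem:chain} hold for all boxes, but our bands use a square cross section, and our staircases use the congruence $a\equiv b\pmod4$.

\end{document}
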